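\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{\bf Conservation Laws with Discontinuous Gradient-Dependent Flux:
a Variational Formula and a Many-Particle Limit in the Unstable Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a scalar conservation law whose flux is $f(u)$ where $u_x>0$ and $g(u)$ where $u_x<0$,
with $f>g$ strictly convex. This problem is backward parabolic and can have infinitely many Lax
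admissible solutions. For piecewise monotone data, Amadori, Bressan and Shen selected one of them by
postulating that the number of interfaces is minimal.

We derive their solution from a microscopic model. For piecewise strictly monotone data, it is the
many-particle limit of a follow-the-leader system with two modes, in which a driver changes mode
only when forced to. The convergence holds for large data and for all times, through all interactions
of interfaces. We also show that the selected solution is given by an explicit formula of
Hopf--Lax type. For arbitrary bounded data, possibly with infinitely many interfaces, this formula
yields uniqueness, continuous dependence, a maximality property, and a criterion for existence.
\end{abstract}

\section{Introduction}\label{sec:1}

We consider the Cauchy problem
\begin{equation}\label{eq}
u_t+\Big[\theta(u_x)f(u)+\bigl(1-\theta(u_x)\bigr)g(u)\Big]_x=0,\qquad u(0,x)=\bar u(x),
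\end{equation}
where $\theta(s)=1$ for $s>0$ and $\theta(s)=0$ for $s<0$. Amadori, Bressan and Shen
\cite{ABSs,ABS} introduced (\ref{eq}) to describe traffic in which accelerating and decelerating
drivers obey different laws. If $f<g$, smoothing $\theta$ gives a parabolic equation, and the
vanishing viscosity limits form a contractive semigroup \cite{ABSs}; see \cite{BS} for a uniqueness
condition. Our subject is the {\it unstable case}, under the hypotheses of \cite{ABS}:
\begin{itemize}
\item[{\bf (A1)}] {\it $f,g\in{\cal C}^2(\R)$ satisfy $f'',g''\geq c_0>0$ and $f>g$.}
\end{itemize}
Now smoothing $\theta$ gives a backward parabolic equation. Spikes of finite size can nucleate at any
point where a solution is smooth and decreasing, without violating the Lax conditions.
For piecewise monotone data, a global solution was constructed in \cite{ABS}, and singled out by the
{\it minimal interface condition}.

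This leaves two basic questions. Since vanishing viscosity is not available in its natural form, is there any
underlying dynamics that produces the Lax conditions and the minimal interface condition? And is there
a well posed theory for general data, where interfaces cannot be counted?

To answer them we use the following class of solutions. Write $\vp_1=f$ and $\vp_0=g$.

\begin{definition}\label{d:adm}
Let $u$ be bounded, with locally bounded variation on $\{t>0\}$. Let $\theta=\theta(t,x)\in\{0,1\}$,
and set $F=\vp_\theta(u)$. The pair $(u,\theta)$ is an {\bf admissible solution} of (\ref{eq}) if:
\begin{itemize}
\item[(i)] $u\in{\cal C}([0,\infty[\,;\LL^1_{loc})$, $u(0,\cdot)=\bar u$, and $u_t+F_x=0$ in
the sense of distributions.
\item[(ii)] There are uniformly Lipschitz curves $x=y_i(t)$, defined on closed time intervals, finitely
many of which meet any compact subset of $\{t>0\}$, with the following property. Outside their union
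$\Gamma$, $\theta$ is locally constant and $u$ is an entropy solution of $u_t+\vp_\theta(u)_x=0$.
We call $\Omega_0,\Omega_1$ the open subsets of $\{t>0\}\setminus\Gamma$ where $\theta=0,1$.
\item[(iii)] At a.e.\ point of each curve, the left and right traces satisfy the Lax conditions
\begin{equation}\label{lax}
\vp'_{\theta^+}(u^+)~\leq~\dot y_i~\leq~\vp'_{\theta^-}(u^-).
\end{equation}
\item[(iv)] The pointwise derivative satisfies $u_x\leq0$ a.e.\ on $\Omega_0$ and $u_x\geq0$ a.e.\ on $\Omega_1$.
\end{itemize}
\end{definition}

As in \cite{ABS}, the initial position of the two phases is part of the data. Let $K(\bar u)$ be the
complement of the largest open set on which $\bar u$ is locally nonincreasing.

\begin{definition}\label{d:nf}
A closed set $K\supseteq K(\bar u)$ is a {\bf phase set} for $\bar u$ if every neighborhood of a point
of $K\setminus K(\bar u)$ meets $K$ in a set of positive measure. An admissible solution is
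{\bf nucleation-free}, with phase set $K$, if all the curves $y_i$ start from $\{0\}\times K$ and
$\overline{\Omega_1}\cap\{t=0\}=\{0\}\times K$.
\end{definition}

The canonical choice is $K=K(\bar u)$. The minimal interface solution with data $(\bar u,\bar\theta)$,
constructed in \cite[Section 5]{ABS}, is nucleation-free. Indeed, its interfaces are finitely many Lipschitz curves
which start at $t=0$, satisfy (\ref{lax}), and can only merge or terminate. Its phase set is the closure of
$\{\bar\theta=1\}$, together with the upward jumps of $\bar u$.

Fix a primitive $\bar U$ of $\bar u$. Each solution has a Lipschitz potential $U$, with $U_x=u$, $U_t=-F$ and
$U(0,\cdot)=\bar U$. Let $L_f,L_g$ be the Legendre transforms of $f,g$, and define
\begin{equation}\label{Z}
\begin{gathered}
V(t,x)\doteq\min_{y\in K}\Big\{\bar U(y)+tL_f\Big(\frac{x-y}{t}\Big)\Big\},\qquad
W(t,x)\doteq\min_{y\in\R}\Big\{\bar U(y)+tL_g\Big(\frac{x-y}{t}\Big)\Big\},\\[1mm]
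Z~=~Z[\bar U,K]~\doteq~\min\{V,W\},
\end{gathered}
\end{equation}
with $V=+\infty$ if $K$ is empty. Our two results can be summarized as follows.
\begin{itemize}
\item[(I)] For every $\bar u\in\LL^\infty$, a nucleation-free solution must have potential $U=Z$.
It is therefore unique, and it depends continuously on $(\bar U,K)$. For $K=K(\bar u)$, its potential is the
largest among all admissible solutions. It exists under a mild condition on the data, which cannot be dropped
(Theorem~\ref{t:1}).
\item[(II)] For piecewise strictly monotone data, this solution is the limit of a follow-the-leader model in which
each driver keeps the current mode, accelerating or decelerating, as long as possible (Theorem~\ref{t:2}).
\end{itemize}

No entropy condition is built into the particle model. It is not order preserving, and every switch
amplifies an extremum of the velocity. The proof of (II) turns this instability to account. We show that a car can
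switch only by way of an overshoot of definite size, and that the overshoot forces the Lax conditions in the limit.

We know of two later works on the unstable case. Bianchini, Briani and Piccoli \cite{BBP} adapt the
construction of \cite{ABS} to concave fluxes on a bounded range of densities, again for piecewise monotone data.
Bressan and Kanale Suresha \cite{BK} study random nucleation of spikes, starting from a constant state.
The use of separate speed--spacing curves for acceleration and deceleration goes back to Newell \cite{N};
see \cite{CF} for a continuum model with hysteresis. For a single flux, (\ref{Z}) reduces to the formula of Hopf and Lax
\cite{H,L}, and the many-particle limit was established by Di Francesco and Rosini \cite{DR} and by Holden and Risebro
\cite{HR}. The closest analogue of (II) for an ill posed equation is the work of Helmers and Herrmann \cite{HH1,HH2}
on lattice approximations of forward-backward diffusion, with one interface and a piecewise affine nonlinearity.
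We were also guided by an analogy with scalar combustion models \cite{F,M}. The sonic interfaces of \cite{ABS}
correspond to Chapman--Jouguet detonations, and the overshoot to the von Neumann spike.

Section~\ref{sec:2} studies the minimization problem (\ref{Z}), and Section~\ref{sec:3} proves (I).
In Section~\ref{sec:4} we introduce the particle model, state the convergence theorem and derive the discrete
estimates. The limit is taken in Section~\ref{sec:5}. Section~\ref{sec:6} mentions some open problems.

\section{Optimal segments}\label{sec:2}

Assume {\bf (A1)}, and let $m\leq\bar u\leq M$. In this section $K$ is any closed set containing $K(\bar u)$.
The components of $\R\setminus K$ are called {\it gaps}; on each gap $\bar U$ is concave. Notice that $L_f<L_g$.

For $w\in\R$, let $v^*(w)<w<u^*(w)$ be the two points at which a line through $(w,g(w))$ is tangent to the graph of $f$.
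The convex function $\chi_w(q)\doteq L_f(q)-qw+g(w)$ is negative at $q=g'(w)$, and
$$
Q(w)~\doteq~\{q\,;\ \chi_w(q)\leq0\}~=~\bigl[f'(v^*(w)),\,f'(u^*(w))\bigr].
$$
We set $m^*\doteq\min_{[m,M]}v^*$ and $M^*\doteq\max_{[m,M]}u^*$.

If the value $Z(t,x)$ is attained by $y$ in the definition of $V$ (respectively, of $W$), the segment from $(0,y)$ to $(t,x)$
is called an {\it optimal $f$-segment} (respectively, {\it $g$-segment}) with foot $y$.

\begin{lemma}\label{l:opt}
\begin{itemize}
\item[(a)] The foot $y$ of an optimal $g$-segment lies in a gap $I$. The derivative $w=\bar U'(y)$ exists, and the segment has speed
$g'(w)$. If $W<V$ at its endpoint $(t,x)$, then $x-tQ(w)\subset I$.
\item[(b)] At interior points of an optimal $g$-segment one has $W<V$. At interior points of an optimal $f$-segment one has $V\leq W$.
\item[(c)] The speed of an optimal $f$-segment lies in $[f'(m^*),f'(M^*)]$.
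\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $L_f<L_g$, we have $y\notin K$. By minimality, the locally concave function $\bar U$ is touched from below at $y$
by a smooth function. Hence $w=\bar U'(y)$ exists and $x=y+tg'(w)$. The affine function
\begin{equation}\label{P}
P(r,\xi)~\doteq~\bar U(y)+w(\xi-y)-rg(w)
\end{equation}
satisfies $P(t,x)=W(t,x)$, and $\bar U\leq P(0,\cdot)$ on $\overline I$. The interval $x-tQ(w)$ contains $y$. If it also
contains an endpoint $x-tq$ of $I$, then $V(t,x)\leq P(t,x)+t\chi_w(q)\leq W(t,x)$.

(b) Suppose that $V\leq W$ at an interior point of an optimal $g$-segment. Following the rest of the segment with running cost
$L_f<L_g$, we get $V<W$ at its endpoint, a contradiction.

Next, take an optimal $f$-segment ending at $(t,x)$, with speed $q$, and suppose that $W<V$ at an interior point $(s,z)$.
Let $y$, $I=\,]a,b[\,$, $w$ and $P$ be given by (a) at $(s,z)$. Since $z-sq\in K$, we have $\chi_w(q)>0$.
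Assume $q>g'(w)$, the other case being symmetric. We have
\begin{equation}\label{b1}
Z(t,x)~=~V(s,z)+(t-s)L_f(q)~>~P(t,x)+(t-s)\chi_w(q).
\end{equation}
The point $x-tg'(w)$ lies to the right of $y$. If it is $\leq b$, then $W(t,x)\leq P(t,x)$, against (\ref{b1}).
Otherwise $p\doteq(x-b)/t$ satisfies
$$
g'(w)~<~p~<~\frac{x-y}{t}~=~\frac st\,g'(w)+\frac{t-s}{t}\,q .
$$
By convexity, $t\chi_w(p)\leq(t-s)\chi_w(q)$. Since $b\in K$, we obtain $V(t,x)\leq P(t,x)+(t-s)\chi_w(q)$, again against (\ref{b1}).

(c) We have $W_x\in[m,M]$ and $W_t=-g(W_x)$ a.e. For an optimal $f$-segment with foot $y$ and speed $q$, this gives
$tL_f(q)\leq W(t,x)-\bar U(y)\leq t\max_{w\in[m,M]}\{qw-g(w)\}$. Thus $q\in Q(w)$ for some $w\in[m,M]$.
\end{proof}

We record some consequences. At each point, $Z$ is touched from above by one of the smooth functions appearing in (\ref{Z}).
By (a) and (c), $Z$ is therefore Lipschitz continuous and locally semiconcave for $t>0$, with $Z(0,\cdot)=\bar U$ and
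\begin{equation}\label{Zb}
m^*\leq Z_x\leq M^*,\qquad Z_{xx}\leq\frac1{c_0t}\,.
\end{equation}
At a point of differentiability the optimal segment is unique, and
\begin{equation}\label{HJ}
Z_t+f(Z_x)=0\quad\hbox{if }V\leq W,\qquad Z_t+g(Z_x)=0\quad\hbox{if }W<V.
\end{equation}
By (b), initial portions of optimal segments are optimal. Moreover, two optimal segments cannot cross at a point interior to both.
This follows from (b) if their types differ, and from strict convexity otherwise. Hence, at a fixed time, the feet are ordered
like the endpoints.

Finally, consider two pairs of data, and assume that every point of $K'$ has distance $\leq d$ from $K$. Translating an optimal $f$-segment
by at most $d$, we obtain
\begin{equation}\label{stab}
Z[\bar U,K]~\leq~Z[\bar U',K']+\sup(\bar U-\bar U')+Cd.
\end{equation}
Here $\bar U'$ denotes the second initial potential, and $C$ depends only on $f,g$ and the bounds on the data.

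\section{Solutions to the Cauchy problem with bounded data}\label{sec:3}

\begin{theorem}\label{t:1}
Assume {\bf (A1)}. Let $\bar u\in\LL^\infty(\R)$ and let $K$ be a phase set for $\bar u$.
\begin{itemize}
\item[(i)] The potential of every admissible solution satisfies $U\leq Z[\bar U,K(\bar u)]$.
\item[(ii)] There is at most one nucleation-free solution with phase set $K$. It is given by
\begin{equation}\label{sol}
U=Z[\bar U,K],\qquad u=Z_x,\qquad\theta={\bf 1}_{\{V\leq W\}}.
\end{equation}
\item[(iii)] The pair (\ref{sol}) always satisfies all the requirements of Definitions~\ref{d:adm} and~\ref{d:nf}, except
possibly the inequality $u_x\geq0$ on $\Omega_1$. This inequality also holds provided that
\begin{equation}\label{C}
\hbox{the points of $K$ where $\bar u$ has a negative approximate derivative form a null set.}
\end{equation}
\item[(iv)] For two sets of data with values in $[m,M]$, let $D\doteq\|\bar U_1-\bar U_2\|_{\LL^\infty}+d_H(K_1,K_2)$, where $d_H$ is the
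Hausdorff distance. Then
$$
\sup_{t,x}|Z_1-Z_2|\leq CD,\qquad\|u_1(t,\cdot)-u_2(t,\cdot)\|_{\LL^1([-R,R])}\leq C_{R,t}\sqrt D\qquad(t,R>0).
$$
\end{itemize}
\end{theorem}

In particular, the minimal interface solution of \cite{ABS} is given by (\ref{sol}). Condition (\ref{C}) holds for the data of \cite{ABS}.
With $K=K(\bar u)$, it also holds for every bounded piecewise ${\cal C}^1$ function, whatever the number of its extrema, and for
every bounded function that is almost nowhere approximately differentiable.

\begin{example}
Let $\bar u$ be bounded and Lipschitz, with each of the sets $\{\bar u'>0\}$, $\{\bar u'<0\}$ having positive measure in every interval.
Then $K=\R$. For small $t$, the function $Z_x$ is the Lipschitz solution of $u_t+f(u)_x=0$, whose derivative is negative on a set of
positive measure. By (ii), no nucleation-free solution exists.
\end{example}

We shall use some standard facts \cite{AFP,D}. Let $u$ be a bounded entropy solution with uniformly convex flux $\vp$ on an open set,
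and let $U$ be its potential. Then $D_xu$ is locally bounded above. Every point is the endpoint of a {\it backward characteristic},
that is, a segment with speed $\vp'(w)$ along which $u=w$ and $dU/dt=L_\vp(\vp'(w))$. It can be prolonged backward as long as it stays in the
open set. If $u$ is nonincreasing in $x$, then $U$ is locally concave in $(t,x)$, because the BV chain rule gives
$(U_{tt},U_{tx},U_{xx})=(a^2,-a,1)\,D_xu$ for some function $a$. For an admissible solution, this applies on $\Omega_0$.

A point of a locally finite union of Lipschitz curves will be called {\it regular} if it is not an endpoint, all curves through it have
a common tangent there, and $(u,\theta)$ has approximate limits on both sides. Almost every point, with respect to length, is regular. At such a point
$U$ has the differential $(-F^\pm,u^\pm)$ on each closed side of the tangent, and the Rankine--Hugoniot condition holds.
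Finally, (\ref{lax}) implies $u^-\geq u^+$; see \cite[Lemma 2.1]{ABS}.

\medskip\noindent{\bf Proof of Theorem~\ref{t:1}.}

\step{1. The upper bound.} Let $(u,\theta)$ be admissible. Since $U_t+g(U_x)\leq0$ a.e., we have $U\leq W$. We claim that
\begin{equation}\label{cone}
U(t,x)~\leq~U(s,y)+(t-s)L_f\Big(\frac{x-y}{t-s}\Big)\qquad\hbox{for }(s,y)\in\overline{\Omega_1},\ t>s.
\end{equation}
Fix a speed $q$. Apply the area formula to the functions $y_i(r)-qr$. On any compact interval of positive times, a.e.\ line with speed $q$
meets $\Gamma$ finitely many times, transversally, at regular points where (\ref{lax}) holds. Along such a line, consider
$\psi(r)=U-rL_f(q)$. It is nonincreasing on arcs contained in $\Omega_1$, because $qu-f(u)\leq L_f(q)$. It is concave on arcs
contained in $\Omega_0$. At a crossing,
$$
\psi'(r+)-\psi'(r-)~=~|q-\dot y_i|\,(u^+-u^-)~\leq~0.
$$
If the line starts in $\Omega_1$, then $\psi$ is nonincreasing, by induction on the arcs. By continuity, (\ref{cone}) follows.

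Set $K_*\doteq\{y\,;\ (0,y)\in\overline{\Omega_1}\}$. By (\ref{cone}), $U\leq Z[\bar U,K_*]$. If $y\notin K_*$, then for a.e.\ small $t$
the function $u(t,\cdot)$ is nonincreasing on a fixed neighborhood of $y$, since all its jumps are downward. The same is then true of $\bar u$. Therefore
\begin{equation}\label{KK}
K(\bar u)\subseteq K_*.
\end{equation}
This proves (i), and the inequality $U\leq Z$ in (ii).

\step{2. The lower bound.} Let $(u,\theta)$ be nucleation-free. Put $K(0)=K$ and $K(t)=\{x\,;\ (t,x)\in\Omega_1\cup\Gamma\}$ for $t>0$.
This set is closed, and $U(t,\cdot)$ is concave on its gaps. Fix $(T,X)$ and restart the formula at time $t$:
$$
\Phi(t)~\doteq~Z\bigl[U(t,\cdot),K(t)\bigr](T-t,X).
$$
We have to show that $\Phi(T)\geq\Phi(0)$. For $s<t$, every point of $K(t)$ lies within distance $C(t-s)$ of $K(s)$.
Indeed, we can move backward in time at fixed $x$ until we meet $\Gamma$, and then follow a curve $y_i$. By (\ref{stab}),
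$\Phi(t)+Ct$ is nondecreasing for some $C$. Hence it suffices to prove that $\Phi'\geq0$ a.e.

Take $t\in\,]0,T[$ such that $\Phi'(t)$ exists and all points of $\Gamma$ at time $t$ are regular and satisfy (\ref{lax}).
Let an optimal segment for $\Phi(t)$ start at $(t,y)$. If it is a $g$-segment, then $(t,y)\in\Omega_0$ by Lemma~\ref{l:opt}(a).
Preceding it with a backward characteristic and using the convexity of $L_g$, we get $\Phi(t-\ve)\leq\Phi(t)$ for small $\ve>0$.
The same argument applies to an $f$-segment with $(t,y)\in\Omega_1$.

There remains the case of an $f$-segment, with speed $q=f'(v)$, starting at $y=y_i(t)$. Let $\lambda=\dot y_i(t)$, and let $\ell$ be
the affine function with slope $\lambda$ such that $\ell(u^\pm)=F^\pm$. Using $y_i(r)$ as a competitor for $r<t$, we find
$$
\Phi'(t)~\geq~\frac{d}{dr}\Big[U(r,y_i(r))+(T-r)L_f\Big(\frac{X-y_i(r)}{T-r}\Big)\Big]_{r=t}~=~f(v)-\ell(v).
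$$
We show that $\ell(v)>f(v)$ is impossible.

CASE 1: $\theta^-=1$. By (\ref{lax}), $\ell\leq f$ on $[u^-,\infty[\,$, so $v<u^-$. Moving the foot slightly to the left keeps it in
$K(t)$ and decreases the cost. This is a contradiction. The case $\theta^+=1$ is symmetric.

CASE 2: $\theta^-=\theta^+=0$. Then $\ell\leq g$ outside $]u^+,u^-[\,$, so $u^+<v<u^-$. Assume $q\geq\lambda$, the other case being symmetric.
Then $q>g'(u^+)$ and
$$
qu^+-g(u^+)~=~qu^+-\ell(u^+)~\leq~qv-\ell(v)~<~L_f(q).
$$
Consider the $g$-segment with speed $g'(u^+)$ ending at $(t+\ve,y+q\ve)$. It starts in the gap to the right of $y$, where
$U(t,\xi)\leq U(t,y)+u^+(\xi-y)$. Its cost is thus at most $U(t,y)+\ve\bigl(qu^+-g(u^+)\bigr)<U(t,y)+\ve L_f(q)$.
This contradicts Lemma~\ref{l:opt}(b) for the restarted problem.

Hence $U=Z$. Since $f>g$, the flux $F=-U_t$ determines $\theta$ a.e., and (ii) is proved.

\step{3. The structure of $Z$.} Define $(u,\theta)$ by (\ref{sol}). By semiconcavity, (\ref{Zb}) and (\ref{HJ}), $u$ is bounded, locally BV and
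$\LL^1_{loc}$-continuous for $t>0$, and $u_t+F_x=0$. Continuity at $t=0$ is checked in Step 4. For a gap $I=\,]a,b[\,$, set
\begin{align*}
\alpha(t)&\doteq\max\{x\,;\ \hbox{some optimal segment for $(t,x)$ has foot}\leq a\},\\
\beta(t)&\doteq\min\{x\,;\ \hbox{some optimal segment for $(t,x)$ has foot}\geq b\},
\end{align*}
with $\alpha=-\infty$ if $a=-\infty$, and $\beta=+\infty$ if $b=+\infty$. By the ordering of the feet, an optimal segment ending to the left of
$\alpha$ stays in $\{x\leq\alpha\}$, and one ending to the right stays in $\{x\geq\alpha\}$. Let the endpoints approach $(t,\alpha(t))$.
Since the speeds are bounded, $\alpha$ is uniformly Lipschitz, with $\alpha(0)=a$. Moreover, $\dot\alpha$ is at most the limiting speed of the segments
on its left, and at least the limiting speed of those on its right. The same holds for $\beta$.

The region $G_I\doteq\{\alpha(t)<x<\beta(t)\}$ consists of the points all of whose feet lie in $I$. On this region $W<V$, and
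$u$ is nonincreasing in $x$ by Lemma~\ref{l:opt}(a). Interior points of an optimal $g$-segment have no other optimal segment. Hence
$\alpha<\beta$ on an interval $[0,T_I[$ and never afterwards. By Lemma~\ref{l:opt}(a), $|I|\geq cT_I$ with $c=\min_{[m,M]}|Q(w)|>0$.

Let $\Gamma$ consist of the curves $\alpha,\beta$, restricted to $t\leq T_I$, as $I$ ranges over the gaps. Only gaps of length $\geq ct$ survive
until time $t$, so this family is locally finite for $t>0$. Almost every point of the open set $\{W<V\}$ has a unique foot, and thus lies in some $G_I$.
Consequently, off $\Gamma$ we have $\theta=0$ on $\bigcup G_I$ and $\theta=1$ elsewhere, and $\theta$ is locally constant. By (\ref{Zb}), $u$ is an entropy
solution off $\Gamma$. The bounds on $\dot\alpha,\dot\beta$ are the Lax conditions.

\step{4. The initial conditions.} Since speeds are bounded, $K_*\subseteq K$, and (\ref{KK}) holds as before.
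Let $y\in K$ be a point where $w=\bar U'(y)$ exists, and take $q=g'(w)$. As $t\to0$,
$$
V(t,y+qt)\leq\bar U(y)+tL_f(q),\qquad W(t,y+qt)=\bar U(y)+tL_g(q)+o(t).
$$
Hence $y\in K_*$. Thus $K_*$ contains a.e.\ point of $K$. Since $K$ is a phase set, $K_*=K$.

Next, let $y$ be a point where $w=\bar U'(y)$ exists, and which either lies in a gap or is a density point of $K$. By (\ref{Z}), as $t\to0$ the functions
$\xi\mapsto\bigl(Z(t,y+t\xi)-\bar U(y)\bigr)/t$ converge locally uniformly to $w\xi-g(w)$ or to $w\xi-f(w)$, respectively. They are uniformly semiconcave, so
$\int_0^1|u(t,y+t\xi)-\bar u(y)|\,d\xi\to0$ for a.e.\ $y$. Integrating in $y$ gives $u(t,\cdot)\to\bar u$ in $\LL^1_{loc}$.

\step{5. The sign condition.} Fix $t>0$. On $\Omega_1$ the foot $y(x)=x-tf'(u(t,x))$ is nondecreasing. Suppose that $u_x<0$ on a set $S$ of positive measure.
Then $1<y'<\infty$ a.e.\ on $S$; discarding a null set, we assume that this holds on all of $S$. The set $y(S)\subseteq K$ then has positive measure.
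At a.e.\ point of $y(S)$, the set $K$ has density one and $\bar U'=\bar u$, so minimality gives $f'(\bar u(y))=(x(y)-y)/t$.
The inverse function $x(\cdot)$ has derivative $<1$ relative to $y(S)$. Hence $\bar u$ has a negative approximate derivative a.e.\ on $y(S)$,
and (\ref{C}) fails. This proves (iii).

\step{6. Stability.} The first estimate in (iv) is (\ref{stab}). By (\ref{Zb}), the total variation of $(u_1-u_2)(t,\cdot)$ is locally bounded. Comparing this
function with its averages over intervals of length $\ve\leq1$, we bound its $\LL^1$ norm by $C_{R,t}(\ve+D/\ve)$. Take $\ve=\min\{1,\sqrt D\}$. \qed

\section{A follow-the-leader model with two modes}\label{sec:4}

In traffic models the states range over a bounded interval, and the two fluxes agree at its endpoints \cite{BBP,BK}. We thus assume:
\begin{itemize}
\item[{\bf (A2)}] {\it $f,g\in{\cal C}^2([A,B])$ have strictly positive first and second derivatives. Moreover $f>g$ on $]A,B[\,$, and $f=g$ at $A$ and at $B$.}
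\item[{\bf (ID)}] {\it Finitely many points divide $\R$ into open intervals on each of which $\bar u$ is strictly monotone. The values of $\bar u$ lie in
$[m,M]\subset\,]A,B[\,$, and for $w\in[m,M]$ the tangency points $v^*(w),u^*(w)$ exist in $]A,B[\,$.}
\end{itemize}
Jumps of either sign are allowed. The condition on the tangency points is automatic if $f'=g'$ at $A$ and at $B$, as in \cite{BK}.

By (\ref{Zb}), only the values of $f,g$ on $[m^*,M^*]$ matter in (\ref{sol}). We define this solution by extending the fluxes from a neighborhood of
$[m^*,M^*]$ so that {\bf (A1)} holds. Conversely, take any fluxes satisfying {\bf (A1)} and any bounded data. One can increase $g$ outside a neighborhood of $[m^*,M^*]$
until it meets $f$, and pass to a moving frame in which all speeds are positive. In this sense {\bf (A2)} covers the whole setting of \cite{ABS}.

For $h>0$, consider cars labeled by the integers $j\geq j_h$, where $hj_h\to-\infty$ as $h\to0$. Car $j$ has position $U_j(t)$ and a right continuous
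mode $\theta_j(t)\in\{0,1\}$, and it follows car $j-1$:
\begin{equation}\label{ftl}
\dot U_j=-F_j,\qquad F_j\doteq\vp_{\theta_j}(u_j),\qquad u_j\doteq\frac{U_j-U_{j-1}}h,\qquad\hbox{so that}\quad h\dot u_j=F_{j-1}-F_j.
\end{equation}
The mode must agree with the motion:
\begin{equation}\label{con}
F_{j-1}\leq F_j\quad\hbox{if }\theta_j=1,\qquad\qquad F_{j-1}\geq F_j\quad\hbox{if }\theta_j=0.
\end{equation}
When $g(u_j)\leq F_{j-1}\leq f(u_j)$, both modes satisfy (\ref{con}). The ambiguity is removed by inertia.
\begin{itemize}
\item[{\bf (R)}] {\it A car keeps its mode up to the infimum of the times at which this mode would violate (\ref{con}). At that time it switches.}
\end{itemize}
Initially, $U_j(0)=\bar U(jh)$, and $\theta_j(0)=1$ if and only if $u_j(0)\geq u_{j-1}(0)$. These formulas define initial values for every integer $j$.
The first car, $j=j_h$, keeps its initial $u_j$ and $\theta_j$ for all times.

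To read this as a traffic model, take $B<0$ and let $s_j=-u_j$ be the rescaled distance to the car in front. A car in mode 1 is accelerating and has speed
$v_{acc}(s)=-f(-s)$. A car in mode 0 is decelerating and has speed $v_{dec}(s)=-g(-s)$. Both functions are increasing and concave, with $v_{acc}\leq v_{dec}$.
The variable $x=jh$ is the Lagrangian coordinate.

Let $U^h$ be the piecewise affine interpolant of the $U_j$. Set $(u^h,\theta^h)=(u_j,\theta_j)$ on $](j-1)h,jh]$.

\begin{theorem}\label{t:2}
Assume {\bf (A2)} and {\bf (ID)}. Let $Z,u,\theta$ be given by (\ref{sol}) with $K=K(\bar u)$, so that $u$ is the minimal interface solution.
Then, as $h\to0$, for every $T>0$,
$$
U^h\to Z\ \hbox{ locally uniformly},\qquad u^h\to u\ \hbox{ in }{\cal C}([0,T];\LL^1_{loc}),\qquad\theta^h\to\theta\ \hbox{ in }\LL^1_{loc}.
$$
\end{theorem}

\begin{remark}
Flat data can behave differently. If $f(u^-)=g(u^+)$, then the Riemann data $(u^-,1)$, $(u^+,0)$ give an equilibrium of (\ref{ftl})--(\ref{con}).
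It is an upward jump, which violates (\ref{lax}). Nevertheless, every solution constructed in \cite{ABS} is a limit of particle solutions, after the above reduction to {\bf (A2)}.
Indeed, replace $\bar u$ by $\bar u+\ve\zeta$, where $\zeta$ is bounded, continuous, strictly increasing where $\bar\theta=1$ and strictly decreasing where $\bar\theta=0$.
Then $K(\bar u+\ve\zeta)$ is the original phase set. By (\ref{Z}) and Theorem~\ref{t:2}, convergence holds if $\ve=\ve(h)\to0$ slowly enough.
\end{remark}

The proof relies on three lemmas. A {\it discrete interface} is a position between two consecutive cars with different modes. By {\bf (ID)}, at $t=0$ there are at most $N$ of them,
with $N$ independent of $h$. They lie within distance $O(h)$ of $K(\bar u)$.

\begin{lemma}\label{l:copy}
The particle system has a unique global solution. If car $j$ switches at time $\tau$, then
\begin{equation}\label{copy}
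\theta_j(\tau)=\theta_{j-1}(\tau-).
\end{equation}
Moreover, $F_{j-1}(\tau)\leq g(u_j(\tau))$ if the new mode is 1, and $F_{j-1}(\tau)\geq f(u_j(\tau))$ if it is 0.
\end{lemma}

\begin{proof}
We use induction on $j$. Assume that car $j-1$ switches finitely many times and that $u_{j-1}\in\,]A,B[\,$. Since $f=g$ at the endpoints, (\ref{ftl}) keeps $u_j$ in $]A,B[\,$.
The inequalities at a switching time follow from {\bf (R)} and right continuity. They show that (\ref{con}) holds strictly in the new mode, which therefore lasts for a positive time.

Suppose that both cars are in mode 0 just before $\tau$. If car $j-1$ keeps this mode, then $F_{j-1}$ is nondecreasing, and (\ref{ftl}) preserves $F_j\leq F_{j-1}$.
If it switches, then $F_{j-1}$ jumps upward and this inequality becomes strict. In neither case does car $j$ switch at $\tau$. Mode 1 is symmetric, so (\ref{copy}) holds.
No switch occurs at $t=0$ either, because (\ref{con}) is initially strict for cars with different modes.
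By (\ref{copy}), car $j$ switches at most once more than car $j-1$. This closes the induction.
\end{proof}

By (\ref{copy}), each switch moves a discrete interface one step to the right. If it lands on an interface that does not move, the two are annihilated.
Interfaces are never created. In particular, each car switches at most $N$ times.

The next lemma provides the overshoot. Its constant is independent of $h$, and it remains valid when several interfaces travel a few cars apart.

\begin{lemma}\label{l:over}
For every compact $J\subset\,]A,B[$ there is $\delta>0$, depending only on $J,N,f,g$, with the following property. Let $j>j_h+N$, and let $I$ be a compact time interval. Assume that
\begin{itemize}
\item[(a)] car $j$ switches at an endpoint $\tau$ of $I$, but not in its interior;
\item[(b)] the cars $j-N,\dots,j$ are all in the same mode during a subinterval of length $h$;
\item[(c)] $u_j$ takes a value $w\in J$ at some time in $I$.
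\end{itemize}
Then the oscillation of $u_j$ on $I$ is at least $\delta$.
\end{lemma}

\begin{proof}
Rescale time so that $h=1$. Then $|\dot u_i|\leq C$ for all $i$. Suppose that along a sequence of examples the oscillation tends to zero.
We may assume that the flux $\vp$ of car $j$ is fixed, and that $u_j$ converges uniformly to a fixed $w\in J$. Put $k=\vp(w)$. We claim that, for $i=j,j-1,\dots,j-N$,
\begin{equation}\label{ind}
\sup_I|u_i-w|\to0,\qquad\qquad\sup_{I'}\Big|\int_{I'}(F_i-k)\,dt\Big|\to0,
\end{equation}
where $I'$ ranges over the subintervals of $I$ of length $\leq1$.

This is clear for $i=j$. Assume it for $i$. Since $F_{i-1}=F_i+\dot u_i$, the second limit holds for $i-1$. Applied on the subinterval in (b), it gives a time
at which $u_{i-1}=w+o(1)$. Fix $\eta>0$ so small that neither $f$ nor $g$ takes the value $k$ on the two intervals $w\pm[\eta,2\eta]$.
If $|u_{i-1}-w|$ reached $2\eta$ on $I$, then $u_{i-1}$ would remain in one of these intervals for a time $\geq\eta/C$.
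On a subinterval of length $\eta/(C(N+1))$ its mode would be constant. There $F_{i-1}-k$ would have a fixed sign and stay away from zero,
contradicting the second limit. This proves (\ref{ind}).

Now let $i>j-N$, $i\leq j$, and suppose that car $i$ switches at $\tau$, say to mode 1. By Lemma~\ref{l:copy}, $\theta_{i-1}(\tau-)=1$ and $F_{i-1}(\tau)\leq g(w)+o(1)$.
Since $f(u_{i-1}(\tau))\to f(w)>g(w)$, we must have $\theta_{i-1}(\tau)=0$. Hence car $i-1$ also switches at $\tau$. The other direction is symmetric.
All the $N+1$ cars therefore switch at $\tau$. This requires $N+1$ interfaces, a contradiction.
\end{proof}

Every level reached during the overshoot yields a quantity that is monotone along the platoon.

\begin{lemma}\label{l:mono}
Let $w\in\,]A,B[\,$, and let $\ve>0$ be sufficiently small, independently of $h$. Let $j_h+N<j_1\leq j_2$. Assume that the cars $j_1-N,\dots,j_2$ all use the same flux $\vp$ during
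$[t_*-h,t_*+h]$, and that $|u_j(t_*)-w|<\ve$ for $j_1\leq j\leq j_2$.

Let $\tau_j$ be the first switching time of car $j$ after $t_*$ (forward case), or the last one before $t_*$ (backward case). Let $I_j$ be the closed interval between $t_*$ and $\tau_j$.
Assume that these times exist, and that no annihilation occurs between cars $j-1$ and $j$ during $I_{j-1}\cup I_j$, for $j_1<j\leq j_2$.
Put $w'=w\pm\ve$, with the sign of $u_j(\tau_j)-u_j(t_*)$, and
$$
\psi_j(t)~\doteq~U_j(t)+\vp(w')\,t-w'jh.
$$
If $\vp=g$, then $\max_{I_j}\psi_j$ is nonincreasing in $j\in[j_1,j_2]$. If $\vp=f$, then $\min_{I_j}\psi_j$ is nondecreasing.
\end{lemma}

\begin{proof}
Take $2\ve<\delta$, where $\delta$ corresponds to a compact neighborhood of $w$. By (\ref{con}), $u_j$ is monotone on $I_j$, in a direction independent of $j$.
By Lemma~\ref{l:over}, $u_j(T_j)=w'$ at some interior point $T_j$ of $I_j$.

Let $\vp=g$; for $\vp=f$ the inequalities between values of $F$ and of $\psi$ are reversed. On $I_j$ the function $\psi_j$ is concave, with $\dot\psi_j(T_j)=0$. Since $u_j(T_j)=w'$,
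$$
\max_{I_j}\psi_j~=~\psi_j(T_j)~=~\psi_{j-1}(T_j).
$$
If $T_j\in I_{j-1}$ we are done. This is always so in the backward case, because $\tau_{j-1}>\tau_j$ would entail an annihilation at time $\tau_{j-1}$.

In the forward case, suppose that $\tau_{j-1}<T_j$. As there is no annihilation, car $j-1$ is in mode 1 on $[\tau_{j-1},T_j]$. Hence $F_{j-1}$ is nonincreasing there, and
$F_{j-1}\geq F_{j-1}(T_j)\geq F_j(T_j)=g(w')$. It follows that $\psi_{j-1}(T_j)\leq\psi_{j-1}(\tau_{j-1})\leq\max_{I_{j-1}}\psi_{j-1}$.
\end{proof}

\section{Convergence to the minimal interface solution}\label{sec:5}

To prove Theorem~\ref{t:2}, we show that every limit of the particle solutions is nucleation-free, and apply Theorem~\ref{t:1}. Besides deriving the Lax conditions,
we have to exclude three things: interfaces with infinite speed, pinned interfaces, and the states $A,B$, at which the overshoot vanishes.
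A segment in the $t$-$x$ plane is called {\it vertical} if $x$ is constant on it.

\subsection{Compactness}

At each time, by (\ref{con}) the cars form at most $N+1$ blocks on which $u_j$ and $F_j$ are monotone in $j$. The total variations of $(u_j)$ and $(F_j)$ are thus uniformly bounded.
By (\ref{ftl}), $t\mapsto u^h(t,\cdot)$ is uniformly Lipschitz in $\LL^1$. Along a subsequence, $U^h\to U$ locally uniformly, and $u^h\to u=U_x$ in
${\cal C}([0,T];\LL^1_{loc})$ for all $T$. The limit $u$ is locally BV up to $t=0$.

Each discrete interface traces a staircase, which is 1-Lipschitz in the parameter $\sigma=t+x$. Along a further subsequence, the staircases converge to at most $N$ curves
$\sigma\mapsto(t(\sigma),x(\sigma))$, with $t',x'\geq0$, starting from $\{0\}\times K(\bar u)$. Call $\Gamma$ their union. Annihilations accumulate only at endpoints of these curves.

Off $\Gamma$ the modes are locally constant for small $h$, and we may assume that they converge to a locally constant function $\theta$. There (\ref{ftl}) is the usual monotone upwind scheme,
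so $u$ is an entropy solution \cite{CM}. By (\ref{con}), $U$ is convex in each variable on $\Omega_1$, and concave in each variable on $\Omega_0$. Moreover $U_t=-F$, with $F=\vp_\theta(u)$.

Extend $f$ to $\R$, for the next statement only, as a continuous increasing function. Then
\begin{equation}\label{super}
U_t+f(U_x)\geq0\qquad\hbox{in the viscosity sense on }\{t>0\}.
\end{equation}
Indeed, $\dot U_j+f(u_j)\geq0$. At a local minimum of $U_j(t)-\phi(t,jh)$, with $\phi$ smooth, one has $\dot U_j(t-)\leq\phi_t$ and $u_j\leq\phi_x+O(h)$.

Only countably many vertical lines contain a segment of $\Gamma$. After discarding countably many points, each regular point $z_0=(t_0,x_0)$ is of one of two kinds:
\begin{itemize}
\item {\it moving}, if the line $x=x_0$ meets $\Gamma$ in finitely many points;
\item {\it pinned}, if $\Gamma$ coincides with this line near $z_0$.
\end{itemize}
The superscript $-$ refers to the left (later) side of $\Gamma$, and $+$ to the right (earlier) side. On a segment of $\Gamma$ contained in $\{t=0\}$, only the side $-$ is considered.

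\subsection{The Lax conditions}

\begin{lemma}\label{l:lax}
At a moving regular point, with tangent $(t',x')$, one has
\begin{equation}\label{lax2}
x'\geq\vp'_{\theta^+}(u^+)\,t'\quad\hbox{if }u^+\in\,]A,B[\,,\qquad\qquad x'\leq\vp'_{\theta^-}(u^-)\,t'\quad\hbox{if }u^-\in\,]A,B[\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix one side, with trace $w\in\,]A,B[$ and flux $\vp$, and fix a small $\ve>0$. We use the forward case of Lemma~\ref{l:mono}, with $t_*<t_0$, for the side $+$.
We use the backward case, with $t_*>t_0$, for the side $-$.

For $t_*$ close to $t_0$, the vertical segment from $(t_*,x_0)$ to $z_0$ lies on the chosen side and meets $\Gamma$ only at $z_0$. On it, $U(\cdot,x_0)$ is convex or concave, with
one-sided derivative $-\vp(w)$ at $t_0$. We can therefore choose $t_*$ so that all one-sided derivatives of $-U(\cdot,x_0)$ on this segment, and slightly beyond $t_*$, lie in
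$]\vp(w-\ve),\vp(w+\ve)[\,$. Derivatives of uniformly convergent convex functions accumulate in the subdifferential of the limit. Hence $|u_j(t_*)-w|<\ve$ whenever $h$ and $|jh-x_0|$ are small.

The point $z_0$ is interior to a curve which crosses the line $x=x_0$, and it is not an endpoint of any curve. Thus the times $\tau_j$ exist and no annihilation occurs nearby.
Moreover $\tau_j\to t_0$ as $h\to0$ and $jh\to x_0$, because limit points of $(\tau_j,jh)$ belong to $\Gamma$. So Lemma~\ref{l:mono} applies. Set
$$
\psi(t,x)~\doteq~U(t,x)+\vp(w')t-w'x .
$$
By the choice of the sign in $w'=w\pm\ve$, on our vertical segment $\psi$ attains at $z_0$ its maximum if $\vp=g$, and its minimum if $\vp=f$.

Take $x>x_0$ close to $x_0$, put $j_1=\lfloor x_0/h\rfloor$ and $j_2=\lfloor x/h\rfloor$, and let $z\in\Gamma$ be a limit point of $(\tau_{j_2},j_2h)$.
Lemma~\ref{l:mono} gives $\psi(z)\leq\psi(z_0)$ if $\vp=g$, and $\psi(z)\geq\psi(z_0)$ if $\vp=f$. As $x\downarrow x_0$, the point $z$ tends to $z_0$, and the direction of $z-z_0$ tends to that of $(t',x')$.
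Therefore
$$
\bigl(\vp(w')-\vp(w)\bigr)t'-(w'-w)\,x'\quad\hbox{is}\quad\leq0\ \hbox{ if }\vp=g,\qquad\geq0\ \hbox{ if }\vp=f.
$$
On the side $+$, we have $w'>w$ for $\vp=g$ and $w'<w$ for $\vp=f$. On the side $-$, these signs are reversed. Dividing by $w'-w$ and letting $\ve\to0$, we obtain (\ref{lax2}).
\end{proof}

On a segment of $\Gamma$ contained in $\{t=0\}$ we would have $u^-=\bar u$ and $t'=0<x'$, against (\ref{lax2}). Hence $\Gamma\cap\{t=0\}$ is a finite subset of $\{0\}\times K(\bar u)$.

\subsection{Exclusion of pinned interfaces and of the extreme states}

\begin{lemma}\label{l:pin}
At every pinned regular point, $u^-=u^+\in\{A,B\}$. Moreover, $u\in[m,M]\cup\{A,B\}$ a.e.\ on $\Omega_0$.
\end{lemma}

\begin{proof}
{\bf 1.} Consider a family of backward characteristics with the same flux $\vp$ and with values in $]A,B[\,$. Assume that they issue from a transversal segment, and do not approach
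each other in backward time. We claim that almost every one of them either reaches $t=0$ without meeting $\Gamma$, or first meets $\Gamma$ at a pinned regular point.

For a point $z$ on one of these lines, let $\pi(z)$ be the starting point of the line. Then $|\pi(z')-\pi(z)|$ is bounded by a constant times the distance from $z'$ to the line through $z$.
Hence $\pi$ is Lipschitz on the part of $\Gamma$ covered by the lines, and its derivative along $\Gamma$ vanishes at points of tangency. It follows that almost every line meets $\Gamma$ only
transversally and at regular points.

At the first such point, the derivative of $U$ along the characteristic is $L_\vp(\vp'(w))$, where $w$ is its value. By strict convexity, the trace of $u$ on that side equals $w$.
In forward time, the characteristic leaves $\Gamma$ transversally. At a moving point this contradicts (\ref{lax2}), and the claim follows.

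\step{2.} Let $z_0$ be a pinned regular point. Then $F^-=F^+$. Suppose that $w\doteq u^+\in\,]A,B[\,$, and let $\vp=\vp_{\theta^+}$. Near $t_0$ the function $U(\cdot,x_0)$ is convex or concave,
being a limit of such functions from the right. It is differentiable at $t_0$. Thus, for small $\ve$, the one-sided derivatives of $-U(\cdot,x_0)$ lie in $]\vp(w-\ve),\vp(w+\ve)[$ on some
open interval $I\ni t_0$. We claim that $U(\cdot,x_0)$ is affine on a subinterval of $I$.

Consider the rightmost discrete interface near $z_0$. Suppose first that, along a subsequence, it is at rest during a fixed subinterval of $I$.
The two adjacent cars have different modes, so one trajectory is convex and the other is concave. Both converge to $U(\cdot,x_0)$, which is then affine.

Otherwise, the longest resting time of this interface in $I$ tends to zero. Fix $t_*<t_1<t_2$ in $I$, and let $j_i$ be the first car to the right of the interface at time $t_i$, for $i=1,2$.
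For small $h$ the forward case of Lemma~\ref{l:mono} applies, and $\tau_{j_i}\to t_i$. If $\vp=g$, then $\psi(\cdot,x_0)$ is strictly increasing on $I$, while the lemma gives
$\psi(t_2,x_0)\leq\psi(t_1,x_0)$. The case $\vp=f$ is equally impossible. This proves the claim.

\step{3.} We have found a vertical segment on which $F^\pm$ equals a constant $k\in\,]f(A),f(B)[\,$. The backward characteristics issuing to its left carry the flux value $k$, and are parallel.
By Step 1, a subfamily of positive measure either reaches $t=0$, or reaches another vertical segment, on which we may assume that $\theta^-$ is constant.
In the second case $F^-=F^+=k$ at the points of arrival. We then continue with the parallel backward characteristics to the left of that segment, and so on.

The resulting broken lines meet $\Gamma$ only by crossing it from right to left. Hence they cross each of the $N$ curves at most once. After at most $N$ steps, a family of parallel characteristics
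of positive measure reaches $t=0$ outside $\Gamma$. Then $\bar u$ is constant on a set of positive measure, contradicting {\bf (ID)}. This proves the first statement.

\step{4.} On a horizontal segment in $\Omega_0$ the function $u$ is nonincreasing, so backward characteristics do not approach each other. By Steps 1 and 3, almost all of those with values in $]A,B[$
reach $t=0$ outside $\Gamma$. Their values therefore lie in $[m,M]$.
\end{proof}

\begin{lemma}\label{l:range}
One has $m^*\leq u\leq M^*$ a.e.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:pin}, a state $(u,F)$ either lies on the graph of $f$, or has the form $(u,g(u))$ with $u\in[m,M]$. The same is true of the traces.

We first show that a.e.\ jump of $u$ is downward. This is clear off $\Gamma$, and there are no jumps at pinned points. Consider an upward jump at a moving point. By the Rankine--Hugoniot condition its speed $\lambda$ is finite.
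Let $\ell$ be the affine function with $\ell(u^\pm)=F^\pm$. If the left state is not on the graph of $f$, then $\lambda>g'(u^-)$. If the right state is not on it, then $\lambda<g'(u^+)$.
Both contradict (\ref{lax2}). If both states are on the graph of $f$, the blow-up of $U$ is the maximum of two affine functions, and it still satisfies (\ref{super}).
This gives $f(v)\geq\ell(v)$ for $u^-<v<u^+$, which is false.

Now fix $w\in\,]M^*,B[\,$, and set $\eta(u)=[u-w]_+$ and $q(u)=[f(u)-f(w)]_+$. We claim that
\begin{equation}\label{ent}
\eta(u)_t+q(u)_x\leq0 .
\end{equation}
On $\Omega_1$ this is an entropy inequality. On $\Omega_0$ the pair $(\eta(u),q(u))$ takes only two values. Hence on $\Omega_0\cup\Gamma$ the measure in (\ref{ent}) is concentrated on the jumps of $u$.
Only jumps with $u^->w\geq u^+$ contribute, and for these (\ref{ent}) amounts to $\ell(w)\geq f(w)$. The left state lies on the graph of $f$. If the right state does too, the inequality follows from convexity.
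Otherwise $u^+\in[m,M]$, and it holds because the slope $\bigl(f(v)-g(u^+)\bigr)/(v-u^+)$ is increasing for $v\geq u^*(u^+)$.

Since $|q|\leq C\eta$ and $\eta(\bar u)=0$, integrating (\ref{ent}) over trapezoids gives $u\leq w$. Hence $u\leq M^*$. The lower bound is symmetric.
\end{proof}

\subsection{Identification of the limit}

By Lemma~\ref{l:range}, all traces lie in $]A,B[\,$. By Lemma~\ref{l:pin}, there are no pinned points. Thus both inequalities (\ref{lax2}) hold a.e.\ on $\Gamma$.
In particular $x'\leq Ct'$, so the curves are Lipschitz graphs $x=y_i(t)$. They satisfy (\ref{lax}) and start from $\{0\}\times K(\bar u)$. Hence $(u,\theta)$ is an admissible solution.

If $y\notin K(\bar u)$, then $(0,y)\notin\Gamma$ and the nearby cars start in mode 0, so $y\notin K_*$. Together with (\ref{KK}), this shows that the solution is nucleation-free, with phase set $K(\bar u)$.
By Theorem~\ref{t:1}(ii), it coincides with (\ref{sol}). The limit does not depend on the subsequence, and Theorem~\ref{t:2} is proved. \qed

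\section{Concluding remarks}\label{sec:6}

The two selection rules of \cite{ABS} have separate microscopic origins. Interfaces are not created because a driver can only adopt the mode of the car in front (Lemma~\ref{l:copy}).
The Lax conditions hold because this change of mode involves an overshoot (Lemma~\ref{l:over}).

Formula (\ref{Z}) also describes how a small disturbance grows into a jam. Let $\bar u-w$ be integrable, and let $K$ be compact and nonempty. As $t\to\infty$,
$$
\frac{Z(t,\xi t)}{t}~\to~\min\bigl\{w\xi-g(w),\ L_f(\xi)\bigr\}.
$$
By (\ref{Zb}), for a.e.\ $\xi$ the value $u(t,\xi t)$ tends to $(f')^{-1}(\xi)$ if $\xi\in Q(w)$, and to $w$ otherwise. The limiting wave has amplitude $u^*(w)-v^*(w)$, however small the initial disturbance was.

Theorem~\ref{t:1} allows infinitely many initial interfaces, but Theorem~\ref{t:2} does not, because the overshoot $\delta$ depends on $N$. We do not know whether the particle system converges when
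the number of interfaces is merely $o(1/h)$. Our compactness argument also gives no rate of convergence. Finally, it would be interesting to let drivers switch spontaneously at a small rate,
and to derive in this way a stochastic model of the kind studied in \cite{BK}.

\end{document}
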